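\documentclass[preprint,fleqn,showkeys]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\newcommand{\hx}{\hat{\mathbf{x}}}
\newcommand{\hy}{\hat{\mathbf{y}}}
\newcommand{\hz}{\hat{\mathbf{z}}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\Op}{\Omega_p}
\newcommand{\f}{\frac}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{The Complete Gravitational Wave Spectrum of a Perturbed Rotating Rigid Body and Its Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rotating rigid body that is perturbed is left in free precession and radiates a series of spectral lines.
For a triaxial body, only a few of these lines have been obtained analytically, by expansion in the wobble angle and the triaxiality.
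In this paper, the amplitudes of all lines are derived in closed form, for arbitrary moments of inertia and a perturbation of any size.
Each amplitude is proportional to the cube of the frequency divided by a single hyperbolic function.
The radiated power and the loss of angular momentum follow, and three lines give the source parameters by an exact inversion.
We also prove that the wave form of a precessing triaxial body determines its three moments of inertia, divided by the distance, unless it is seen exactly along the angular momentum.
In that direction there is exactly one other set of source parameters with the same wave form, and it is given explicitly.
\end{abstract}

\maketitle

\section{Introduction}

A quake or an impact leaves a rotating star in free precession, and the precession is imprinted on its gravitational waves.
Zimmermann and Szedenits \cite{ZS} gave the first wave forms for rigid models.
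Zimmermann \cite{Z} wrote the signal of a triaxial body in terms of elliptic and theta functions of time and extracted two spectral lines at first order.
Van Den Broeck \cite{VDB} found a third line at second order in the wobble angle and used the three lines to estimate the source parameters.
Gao et al.\ \cite{Gao} expanded to second order in both the wobble and the triaxiality, and such an expansion underlies the recent model of He et al.\ \cite{He}.
Kim \cite{Kim} considered the waves produced by a small perturbation of the angular velocity of an axisymmetric body.

Neither the wobble nor the triaxiality has to be small.
Markozov et al.\ \cite{MPM} stressed this for Her X-1.
They computed its spectrum numerically and set up an expansion in the ellipticity, whose coefficients are given by recurrences.
To our knowledge, the line amplitudes have not been given in closed form, and it has not been decided whether the signal determines the body in general.

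In this paper, we solve both problems for a rigid body in the quadrupole approximation.
The first result is Eq.~(\ref{main}), which gives every line for any moments of inertia and any wobble.
The second is the uniqueness statement of Sec.~\ref{sec:unique}, together with its only exception.

The motion itself is classical.
Its solution by theta functions is due to Jacobi and Hermite \cite{Jacobi,Hermite,Whittaker}, and the constants of Sec.~\ref{sec:param} are theirs in a different notation.
Fourier series with hyperbolic coefficients for the direction cosines and their products are used in celestial mechanics \cite{Sadov,Kinoshita,Barkin}.
What we add is that each harmonic of the radiating tensor reduces to one term with a universal normalization, which makes the inversion possible.

We first write the inertia tensor in the fixed frame in terms of two complex variables.
Next we solve for these variables and obtain the spectrum.
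We then apply it to the motions caused by a perturbation, and finally recover the body from its waves.

\section{Basic Formulas}

Let the $z$-axis of the fixed frame be along the angular momentum $\mathbf{J}$, and let $\ve_\pm=\hx\pm i\hy$.
The components of the inertia tensor $\mathbb{I}$ are written as $I_{++}=\ve_+\cdot\mathbb{I}\ve_+$, $I_{+z}=\ve_+\cdot\mathbb{I}\hz$, and so on.
The observer is in the $x$-$z$ plane, at distance $r$ and inclination $\iota$, and $t$ is the retarded time.
With $c_\iota=\cos(\iota/2)$ and $s_\iota=\sin(\iota/2)$, the complex polarization vector is
\[
\ve=\cos\iota\,\hx+i\hy-\sin\iota\,\hz=c_\iota^2\ve_+-s_\iota^2\ve_--2c_\iota s_\iota\hz .
\]
The quadrupole formula \cite{MM} is $h\equiv h_++ih_\times=-(G/rc^4)\,\ve\cdot\ddot{\mathbb{I}}\ve$.
Since the trace of $\mathbb{I}$ is constant, it becomes
\begin{equation}
h=-\f{G}{rc^4}\f{d^2}{dt^2}\left[c_\iota^4I_{++}-4c_\iota^3s_\iota I_{+z}+6c_\iota^2s_\iota^2I_{zz}+4c_\iota s_\iota^3I_{-z}+s_\iota^4I_{--}\right]. \label{quad}
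\end{equation}
In the same components, the radiated power and the rate of change of the angular momentum are
\begin{align}
P&=\f{G}{10c^5}\left\langle|\dddot I_{++}|^2+4|\dddot I_{+z}|^2+3\dddot I_{zz}^{\,2}\right\rangle, \label{Pdef}\\
\f{dJ}{dt}&=-\f{G}{5c^5}\,\mathrm{Im}\left\langle\ddot I_{--}\dddot I_{++}+2\ddot I_{-z}\dddot I_{+z}\right\rangle. \label{Jdef}
\end{align}
These losses are evaluated on the torque-free motion, and their back-reaction is neglected.

Instead of the Euler angles we use the tensor $\mathbb{B}=J\,\mathbb{I}^{-1}$, whose eigenvalues are $b_i=J/I_i$ for $i=1,2,3$.
The angular velocity is $\bm\omega=\mathbb{B}\hz$, and for every constant vector $\mathbf{v}$,
\begin{equation}
\dot{\mathbb{B}}\mathbf{v}=\bm\omega\times\mathbb{B}\mathbf{v}-\mathbb{B}(\bm\omega\times\mathbf{v}). \label{lax}
\end{equation}
Conversely, a solution of (\ref{lax}) with $\bm\omega=\mathbb{B}\hz$ is a tensor carried rigidly by the rotation $\bm\omega$, and it has $\mathbb{I}\bm\omega=J\hz$.
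It is therefore a torque-free motion.

Equation (\ref{lax}) conserves the two quantities
\[
b_0\equiv B_{zz}=\f{2E}{J},\qquad b_\perp\equiv B_{xx}+B_{yy}=b_1+b_2+b_3-b_0,
\]
where $E$ is the rotational energy.
The remaining components are $u=B_{+z}=\omega_x+i\omega_y$ and $w=B_{++}$.
We have $\bm\omega=b_0\hz+(u\ve_-+\bar u\ve_+)/2$, $\ve_+\times\hz=i\ve_+$, and $\ve_+\times\ve_-=-2i\hz$.
With these relations, (\ref{lax}) reduces to
\begin{equation}
\dot u=\f{i}{2}\,(b_\perp u-w\bar u),\qquad \dot w=2i\,(b_0w-u^2). \label{uw}
\end{equation}
These have the form of the equations for second harmonic generation in optics \cite{ABDP}.

The inertia tensor is $\Lambda$ times the matrix of cofactors of $\mathbb{B}$, where
\[
\Lambda=\f{J}{b_1b_2b_3}=\f{I_1I_2I_3}{J^2}.
\]
For any four vectors, this means that
\[
(\mathbf{v}_1\times\mathbf{v}_2)\cdot\mathbb{I}(\mathbf{v}_3\times\mathbf{v}_4)
=\Lambda\left[(\mathbf{v}_1\cdot\mathbb{B}\mathbf{v}_3)(\mathbf{v}_2\cdot\mathbb{B}\mathbf{v}_4)-(\mathbf{v}_1\cdot\mathbb{B}\mathbf{v}_4)(\mathbf{v}_2\cdot\mathbb{B}\mathbf{v}_3)\right].
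\]
The two cross products above then give $I_{++}=\Lambda(u^2-b_0w)$, $I_{+z}=\Lambda(w\bar u-b_\perp u)/2$, and $I_{zz}=\Lambda(b_\perp^2-|w|^2)/4$.
We use (\ref{uw}) in the first two.
In the third we use the constancy of $\mathrm{tr}\,\mathbb{B}^2=b_0^2+2|u|^2+(b_\perp^2+|w|^2)/2$.
The result is
\begin{equation}
I_{++}=\f{i}{2}\Lambda\dot w,\qquad I_{+z}=i\Lambda\dot u,\qquad I_{zz}=\Lambda|u|^2+\mbox{const}. \label{Iuw}
\end{equation}
Thus the spectrum of the waves is known once the Fourier series of $u$, $w$, and $|u|^2$ are known.

\section{Free Precession of Arbitrary Amplitude}

\subsection{Solution in the Fixed Frame}\label{sec:sol}

Take four real constants $\Omega$, $\Op\neq0$, $\beta>0$, and $0<\alpha<1/2$.
For integers $j$ and $m=0,\pm1,\pm2$, define
\begin{equation}
\nu_{mj}=m\Omega+2j\Op,\qquad
a_{mj}=\begin{cases}1/\cosh\beta(j+m\alpha), & m\mbox{ odd},\\ 1/\sinh\beta(j+m\alpha), & m\mbox{ even},\end{cases} \label{amj}
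\end{equation}
with the convention $a_{00}=0$.
We also need the sums
\begin{align*}
S_0&=\sum_{l\in\mathbb{Z}}\tanh\beta(l+\alpha), & S_1&=\sum_{l\in\mathbb{Z}+1/2}\coth\beta(l+\alpha),\\
S_3&=\sum_{l\in\mathbb{Z}}\coth\beta(l+\alpha), & S_2&=\sum_{l\in\mathbb{Z}+1/2}\tanh\beta(l+\alpha).
\end{align*}
Such a sum is always understood as the limit of the sum over $|l|\le N$, and it converges geometrically.
Its terms tend to $\pm1$ as $l\to\pm\infty$, so replacing $l$ by $l+j$ in the summand adds $2j$ to the sum.
In the same way, a shift by one half gives
\begin{equation}
S_0(\tfrac12-\alpha)=1-S_2(\alpha),\qquad S_3(\tfrac12-\alpha)=1-S_1(\alpha). \label{reflect}
\end{equation}
Pairing the terms $l$ and $-l$, and then using (\ref{reflect}), we find
\begin{equation}
S_1<0<S_2,\qquad S_0<1<S_3. \label{signs}
\end{equation}
Finally, the identity $2\coth2v=\tanh v+\coth v$ gives
\[
S_*\equiv\sum_{l\in\mathbb{Z}}\coth\beta(l+2\alpha)=\f12(S_0+S_1+S_2+S_3).
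\]

We now show that
\begin{equation}
u=\Op\sum_j a_{1j}e^{i\nu_{1j}t},\qquad w=-2\Op\sum_j a_{2j}e^{i\nu_{2j}t} \label{sol}
\end{equation}
is an exact solution of (\ref{uw}), and that it belongs to the constants
\begin{equation}
b_i=\Omega-\Op S_i,\qquad i=0,1,2,3. \label{bi}
\end{equation}
For these constants, $b_\perp=2\Omega-2\Op(S_*-S_0)$.

The products of the series are summed by telescoping, a device familiar from periodic trains of solitons \cite{Whitham}.
The addition formulas of the hyperbolic functions give
\begin{align*}
a_{1l}\,a_{1,j-l}&=a_{2j}\left[\tanh\beta(l+\alpha)+\tanh\beta(j-l+\alpha)\right],\\
a_{2,l+j}\,a_{1l}&=a_{1j}\left[\coth\beta(l+j+2\alpha)-\tanh\beta(l+\alpha)\right],\\
a_{1,l+j}\,a_{1l}&=a_{0j}\left[\tanh\beta(l+j+\alpha)-\tanh\beta(l+\alpha)\right]\qquad(j\ne0).
\end{align*}
When summed over $l$, the three brackets become $2S_0+2j$, $S_*-S_0+2j$, and $2j$.
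Therefore
\begin{align}
u^2&=2\Op^2\sum_j(S_0+j)\,a_{2j}e^{i\nu_{2j}t},\nonumber\\
w\bar u&=-2\Op^2\sum_j(S_*-S_0+2j)\,a_{1j}e^{i\nu_{1j}t},\nonumber\\
|u|^2&=\mbox{const}+\Op\sum_j\nu_{0j}\,a_{0j}e^{i\nu_{0j}t}. \label{modu}
\end{align}
It follows that
\[
b_\perp u-w\bar u=2\Op\sum_j\nu_{1j}a_{1j}e^{i\nu_{1j}t},\qquad
b_0w-u^2=-\Op\sum_j\nu_{2j}a_{2j}e^{i\nu_{2j}t},
\]
and these are the two equations (\ref{uw}).

It remains to check the eigenvalues of $\mathbb{B}$.
At $t=0$ both $u$ and $w$ are real, so $\hy$ is an eigenvector with eigenvalue $(b_\perp-w)/2$.
At $t=\pi/2\Op$ the same is true in axes turned by $\Omega t$ about $\hz$, with $a_{2j}$ replaced by $(-1)^ja_{2j}$.
We thus have the two eigenvalues
\[
\Omega+\Op S_0-\Op\sum_j\left[\coth\beta(j+2\alpha)-\f{(\pm1)^j}{\sinh\beta(j+2\alpha)}\right].
\]
Recall that $\coth v-1/\sinh v=\tanh(v/2)$ and $\coth v+1/\sinh v=\coth(v/2)$.
The sum is then $S_0+S_2$ for the upper sign and $S_0+S_1$ for the lower sign.
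The eigenvalues are $b_2$ and $b_1$, which are distinct by (\ref{signs}), and the trace shows that the third one is $b_3$.
Hence (\ref{sol}) is a free motion with $J/I_i=b_i$ whenever $b_1$, $b_2$, and $b_3$ are positive.

\subsection{Parameters of a Given Body}\label{sec:param}

Consider a body with three distinct moments, and let $I_2$ be the intermediate one.
Suppose that the rotation is not steady and that $J^2\ne2EI_2$.
We call this a \emph{triaxial precession}.
In the body frame, $\mathbf{J}$ then circulates around the axis of either the largest or the smallest moment \cite{LL}.
We label this axis 3, so that $b_0$ lies strictly between $b_2$ and $b_3$.
The triaxiality $\sigma>0$ and the least wobble angle $\theta_0\in(0,\pi/2)$ are defined by
\begin{equation}
\sigma=\f{b_1-b_2}{b_2-b_3}=\f{I_3(I_2-I_1)}{I_1(I_3-I_2)},\qquad b_0=b_1\sin^2\theta_0+b_3\cos^2\theta_0. \label{sigma}
\end{equation}
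Put $k=\sqrt\sigma\tan\theta_0$, which is less than 1, and $k'=\sqrt{1-k^2}$.
Let $K$ and $K'$ be the corresponding complete elliptic integrals, and $F$ the incomplete integral of the first kind.
We choose
\begin{equation}
\begin{aligned}
&\Op=\f{\pi\lambda}{2K},\qquad \lambda=(b_2-b_3)\sqrt{1+\sigma}\,\cos\theta_0,\\
&\beta=\f{\pi K'}{K},\qquad \alpha=\f{F(\pi/2-\theta_0,k')}{2K'},\qquad \Omega=b_0+\Op S_0 .
\end{aligned} \label{forward}
\end{equation}
Here $|\Op|$ is the precession frequency in the body frame.
The sign of $\Op$ is positive if $I_3$ is the largest moment and negative if it is the smallest.

To verify (\ref{bi}) for this choice, we use two standard facts about the theta functions $\vartheta_n(i\beta\alpha)$ of nome $q=e^{-\beta}$ (Secs.~20.5, 22.2, and 22.6 of \cite{DLMF}).
First, their product formulas show that $\beta S_0$, $\beta S_1$, $\beta S_2$, and $\beta S_3$ are the logarithmic derivatives with respect to $\alpha$ of $\vartheta_2$, $\vartheta_4$, $\vartheta_3$, and $\vartheta_1$, respectively.
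Second, the functions $\sn$, $\cn$, and $\dn$ of argument $2K'\alpha$ and modulus $k'$ equal $\vartheta_1/\vartheta_2$, $\vartheta_4/\vartheta_2$, and $\vartheta_3/\vartheta_2$, up to factors independent of $\alpha$.
Taking logarithmic derivatives, we get
\begin{gather*}
\Op(S_0-S_1)=\lambda\,\f{\sn\,\dn}{\cn},\qquad
\Op(S_0-S_2)=\lambda k'^2\,\f{\sn\,\cn}{\dn},\\
\Op(S_0-S_3)=-\lambda\,\f{\cn\,\dn}{\sn}.
\end{gather*}
By (\ref{forward}), $\sn=\cos\theta_0$, $\cn=\sin\theta_0$, and $\dn=\sqrt{1+\sigma}\,\sin\theta_0$.
The three right-hand sides become
\[
(b_1-b_3)\cos^2\theta_0,\qquad (b_2-b_3)-(b_1-b_3)\sin^2\theta_0,\qquad -(b_1-b_3)\sin^2\theta_0 .
\]
These are $b_1-b_0$, $b_2-b_0$, and $b_3-b_0$, which proves (\ref{bi}).

At some time $t_0$, the axis 2 of the body is perpendicular to $\mathbf{J}$.
Turn the fixed frame about $\hz$ so that this axis is along $\hy$.
The tensor $\mathbb{B}(t_0)$ of the body and the tensor $\mathbb{B}(0)$ of (\ref{sol}) then have the same eigenvalues, the same $B_{zz}$, and the same eigenvector $\hy$ for $b_2$.
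They can differ only in the sign of $B_{xz}$, and a further turn by $\pi$ removes this difference.
The solution of (\ref{uw}) is unique, so the two motions coincide.
Thus every triaxial precession is given by (\ref{sol}), with $t$ measured from $t_0$ and with $u$ and $w$ multiplied by constant phases $e^{i\varphi}$ and $e^{2i\varphi}$.

\subsection{Wave Forms and Radiated Power}

Inserting (\ref{sol}) and (\ref{modu}) into (\ref{Iuw}), and writing $\Phi_{mj}=\nu_{mj}t+m\varphi$, we have
\begin{gather*}
I_{++}=\Lambda\Op\sum_j\nu_{2j}a_{2j}e^{i\Phi_{2j}},\qquad
I_{+z}=-\Lambda\Op\sum_j\nu_{1j}a_{1j}e^{i\Phi_{1j}},\\
I_{zz}=\mbox{const}+\Lambda\Op\sum_j\nu_{0j}a_{0j}e^{i\Phi_{0j}}.
\end{gather*}
The components $I_{--}$ and $I_{-z}$ follow by conjugation, using $a_{-m,-j}=(-1)^{m+1}a_{mj}$.
Equation (\ref{quad}) now gives our first result.
\emph{The wave form of every triaxial precession is}
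\begin{equation}
h=h_0\sum_{m=-2}^{2}W_m(\iota)\sum_{j=-\infty}^{\infty}\nu_{mj}^3\,a_{mj}\,e^{i\Phi_{mj}}, \label{main}
\end{equation}
\emph{where}
\[
h_0=\f{G}{rc^4}\,\f{I_1I_2I_3}{J^2}\,\Op,\qquad W_m(\iota)=\binom{4}{2+m}c_\iota^{2+m}s_\iota^{2-m}.
\]
The two polarizations are
\begin{align}
h_+&=h_0\sum_j\Big[\f{1+\cos^2\iota}{2}\,\nu_{2j}^3a_{2j}\cos\Phi_{2j}+\sin2\iota\;\nu_{1j}^3a_{1j}\cos\Phi_{1j}\nonumber\\
&\qquad\qquad+\f32\sin^2\iota\;\nu_{0j}^3a_{0j}\cos\Phi_{0j}\Big], \label{hp}\\
h_\times&=h_0\sum_j\left[\cos\iota\;\nu_{2j}^3a_{2j}\sin\Phi_{2j}+2\sin\iota\;\nu_{1j}^3a_{1j}\sin\Phi_{1j}\right]. \label{hc}
\end{align}
There are three families of lines, each with spacing $2|\Op|$.
Only the family $m=2$ is seen along the angular momentum.

The frequencies within one family are distinct, so (\ref{Pdef}) and (\ref{Jdef}) contain no cross terms.
The power radiated and the angular momentum loss are
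\begin{align}
P&=\f{G\Lambda^2\Op^2}{10c^5}\sum_j\left[\nu_{2j}^8a_{2j}^2+4\nu_{1j}^8a_{1j}^2+3\nu_{0j}^8a_{0j}^2\right], \label{P}\\
\f{dJ}{dt}&=-\f{G\Lambda^2\Op^2}{5c^5}\sum_j\left[\nu_{2j}^7a_{2j}^2+2\nu_{1j}^7a_{1j}^2\right]. \label{dJ}
\end{align}

It is useful to replace $\alpha$ and $\beta$ by a wobble parameter $p=q^\alpha$ and a triaxiality parameter $\tau=q^{1-2\alpha}$.
Both lie in $(0,1)$, and $q=p^2\tau$.
Every $a_{mj}$ is a rational function of $p$ and $\tau$, and the first few are listed in Table~\ref{tab}.
For $|j|\ge2$ we have $|a_{mj}|\le2q^{|j|-1}/(1-q^2)$, so all the series converge geometrically.
From (\ref{forward}),
\begin{equation}
\ln\f1p=\f{\pi}{2K}\int_{\theta_0}^{\pi/2}\f{d\phi}{\sqrt{\sin^2\phi+k^2\cos^2\phi}},\qquad
\ln\f1\tau=\f{\pi}{K}\int_0^{\theta_0}\f{d\phi}{\sqrt{\sin^2\phi+k^2\cos^2\phi}}. \label{ptau}
\end{equation}

The result extends to models in which the radiating mass moment $\mathbb{M}$ is not $-\mathbb{I}$, provided it is fixed in the body and has the same principal axes.
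Such a tensor can be written as $\mathbb{M}=-C_1\mathbb{I}+C_2\mathbb{B}+C_3\mathbf{1}$, because the three moments are distinct.
By (\ref{sol}), one only has to replace $\Lambda\nu_{mj}^3$ in (\ref{main}) by $\nu_{mj}^2(C_1\Lambda\nu_{mj}+mC_2)$.

\section{Precession by Perturbation}

Let a body that rotates around its axis 3 receive an impulse, after which its angular momentum has the components $(J_1,J_2,J_3)$ in the body frame.
Equation (\ref{sigma}) gives
\[
\sin^2\theta_0=\f{1}{J^2}\left(J_1^2+\f{J_2^2}{1+\sigma}\right).
\]
This fixes all the constants in (\ref{forward}), for a perturbation of any size.
If it yields $k>1$, the labels 1 and 3 must be exchanged.

\subsection{Circular Precession}

The symmetric body is the limit $\sigma\to0$, in which the motion and the series both converge.
From (\ref{ptau}), $\tau\to0$ and $p\to\tan(\theta_0/2)$.
The frequencies become $\Omega=J/I_1$ and $\Op=\epsilon_s\omega_3$, where $\epsilon_s=(I_3-I_1)/I_1$.
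Only two lines survive, with
\[
a_{10}=\sin\theta_0,\qquad a_{20}=\f{\sin^2\theta_0}{2\cos\theta_0},\qquad \Lambda\Op\Omega=(I_3-I_1)\cos\theta_0 .
\]
Equations (\ref{P}) and (\ref{dJ}) reduce to the known result \cite{CJ}
\[
P=\f{2G}{5c^5}(I_3-I_1)^2\Omega^6\sin^2\theta_0\left(\cos^2\theta_0+16\sin^2\theta_0\right),\qquad \f{dJ}{dt}=-\f{P}{\Omega}.
\]

This differs from Ref.~\cite{Kim} in two respects.
First, for $I_1=I_2$ the Euler equations give $\omega_1+i\omega_2\propto e^{i\epsilon_s\omega_3t}$.
The two amplitudes and their relative phase are not free, so the linear and elliptic motions considered there do not occur for a free symmetric body.
Second, $\epsilon_s\omega_3$ is a frequency in the body frame, whereas the waves are emitted at $J/I_1$ and $2J/I_1$.
The power for a small perturbation is therefore of order $\epsilon_s^2$ and not $\epsilon_s^8$.

\subsection{Elliptic Precession}

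Elliptic precession does occur when the body is triaxial.
Let $\theta_0\to0$ at fixed $\sigma$.
Equation (\ref{ptau}) and $q\simeq k^2/16$ give
\[
\tau\simeq\f{\sqrt{1+\sigma}-1}{\sqrt{1+\sigma}+1},\qquad p\simeq\f{\theta_0}{2(1-\tau)},\qquad \Omega-\Op\simeq\omega_3 .
\]
At $\theta_0=0$ there remains only the line $(m,j)=(2,-1)$, which is the usual line at $2\omega_3$.
To first order in the perturbation,
\[
u\simeq2p\,\Op\,e^{i(\omega_3t+\varphi)}\left(e^{i\Op t}+\tau e^{-i\Op t}\right).
\]
In a frame turning with the spin, this is an ellipse of axis ratio $(1-\tau)/(1+\tau)$.
The perturbation excites the two lines $\omega_3+\Op$ and $\omega_3-\Op$, and the ratio of the second amplitude to the first is $\tau(\omega_3-\Op)^3/(\omega_3+\Op)^3$.

When $\sigma$ is also small, the first three rows of Table~\ref{tab} give the lines of Refs.~\cite{Z,VDB}, whose rotation frequency is our $\Omega-\Op$.
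The table shows that exactly four lines are present through second order in the wobble and the triaxiality, whereas six are reported in Ref.~\cite{Gao}.
A likely reason is that the expansion there keeps the precession angle linear in time, although its periodic part is of first order in $\sigma$.

The power provides an independent check.
For a nearly spherical body, (\ref{bi}) gives $\Lambda\Op\Omega\simeq(I_3-I_1)/(S_3-S_1)$.
Let $\gamma=\tan\theta_0$, and count $\sigma$ as of order $\gamma^2$.
Then
\[
S_3-S_1\simeq1+2p^2+2\tau,\qquad \gamma^2=\f{S_3-S_0}{S_0-S_1}\simeq4p^2(1+2p^2-2\tau),\qquad \sigma\simeq4\tau .
\]
Equation (\ref{P}) becomes
\[
P\simeq\f{2G}{5c^5}(I_3-I_1)^2\Omega^6\left(\gamma^2+14\gamma^4-\f12\sigma\gamma^2+16\sigma^2\right).
\]
This agrees with Eq.~(31) of Ref.~\cite{He}, where $\sigma$ is denoted by $16\kappa_c$.

\subsection{Large Perturbation and Flip}

The series remain useful far outside the range of these expansions.
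One model of Her X-1 in Ref.~\cite{MPM} has $\sigma=0.675$ and $\theta_0=50^\circ$, so that $k^2\simeq0.96$.
Even here the nome is only $q\simeq0.19$, with $p\simeq0.69$ and $\tau\simeq0.4$.

As $k\to1$ the lines become dense, and a representation in time is more natural.
Define
\[
\nu_c=\Omega-2\alpha\Op,\qquad \Gamma=\f{2|\Op|}{\beta},\qquad t_n=\f{n\pi}{|\Op|}.
\]
Then $a_{1j}=\sech[(\nu_{1j}-\nu_c)/\Gamma]$.
The Fourier transform of $\sech$ is again a $\sech$, so the Poisson summation formula gives
\begin{equation}
u=\sgn(\Op)\,\f{\pi\Gamma}{2}\sum_{n}e^{i(\varphi+\Omega t_n)}\,e^{i\nu_c(t-t_n)}\sech\f{\pi\Gamma(t-t_n)}{2}. \label{pulses}
\end{equation}
The motion is a train of pulses.
For $k$ near 1 they are well separated, and each is a flip of the intermediate axis.

On the separatrix $J^2=2EI_2$ there is a single flip.
With $\lambda^2=(b_1-b_2)(b_2-b_3)$, direct substitution in (\ref{uw}) shows that it is
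\begin{equation}
u=\lambda e^{ib_2t}\sech\lambda t,\qquad w=e^{2ib_2t}\left(b_1+b_3-2b_2-2i\lambda\tanh\lambda t\right), \label{sep}
\end{equation}
again up to the choice of $t_0$ and $\varphi$.
Its wave form follows from (\ref{quad}) and (\ref{Iuw}).
Together with the steady rotations, this exhausts the free motions of a rigid body.

\section{Determination of the Body from Its Waves}

\subsection{Inversion from Three Lines}

Van Den Broeck's approximate inversion \cite{VDB} uses the lines $(1,0)$, $(2,0)$, and $(2,-1)$.
It can now be made exact.
Suppose that these three lines are resolved and identified, and that $0<\iota<\pi$.
Their frequencies $\Omega$, $2\Omega$, and $2\Omega-2\Op$ give $\Omega$ and $\Op$.
The polarization of either line with $m=2$ gives $\iota$.
After dividing out $\nu_{mj}^3$ and the angular factors in (\ref{hp}) and (\ref{hc}), we are left with the amplitudes $A_{mj}=|h_0a_{mj}|$.
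They satisfy
\begin{equation}
\f{p}{1-p^2}=\f{A_{20}}{A_{10}},\qquad |h_0|=\f{1+p^2}{2p}\,A_{10},\qquad \f{2\tau}{1-\tau^2}=\f{A_{2,-1}}{|h_0|}. \label{three}
\end{equation}
These equations determine $p$, $|h_0|$, and $\tau$ in turn, and hence $\alpha$ and $\beta$.
Equation (\ref{bi}) then gives the $b_i$, and
\begin{equation}
\f{J}{r}=\f{c^4}{G}\,\f{|h_0|}{|\Op|}\,b_1b_2b_3,\qquad I_i=\f{J}{b_i},\qquad E=\f{Jb_0}{2}. \label{recover}
\end{equation}

All other lines are then predicted, and each of them tests the assumption of rigid free precession.
In particular, any three neighboring lines of one family obey
\[
\f{1}{a_{m,j+1}}+\f{1}{a_{m,j-1}}=\left(q+\f1q\right)\f{1}{a_{mj}},
\]
with the same $q$ in all three families.

\subsection{Uniqueness}\label{sec:unique}

Lines of different families may coincide, and an observed line carries no label.
We now show that neither fact causes an ambiguity.

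\emph{Suppose that the wave form $h$ of a triaxial precession is known on some interval of time, up to a constant rotation of the polarization basis.
If $0<\iota<\pi$, every freely rotating rigid body that produces this wave form has the same $\iota$ and the same values of $I_1/r$, $I_2/r$, $I_3/r$, $J/r$, and $E/r$.
If $\iota=0$ or $\pi$, exactly one other set of these values produces it.
At equal distance, that set is}
\begin{equation}
(I_1',I_2',I_3')=(\chi I_3,\,I_2,\,\chi I_1),\qquad J'=\chi J,\qquad E'=E,\qquad \chi=\f{2EI_2}{J^2}. \label{twin}
\end{equation}
The second set describes a real body when its moments obey the triangle inequalities, as they do for a nearly spherical star.

The proof uses the poles of $h$ in the complex $t$-plane.
We first note that $\nu_c>0$.
Indeed, $\Omega=b_1+\Op S_1=b_2+\Op S_2$ is positive because $S_1$ and $S_2$ have opposite signs.
In the same way, $\Omega-\Op=b_0+\Op(S_0-1)=b_3+\Op(S_3-1)$ is positive.
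Hence $\nu_c=(1-2\alpha)\Omega+2\alpha(\Omega-\Op)>0$.

The series (\ref{pulses}) converges locally uniformly away from the poles of its terms.
It continues $u$, and similarly $\bar u$, to meromorphic functions with simple poles at
\[
t_{nl}=t_n+\f{i(2l+1)}{\Gamma},\qquad n,l\in\mathbb{Z}.
\]
The residues of $u$ and $\bar u$ are $-i\xi_{nl}$ and $-i/\xi_{nl}$, where
\[
\xi_{nl}=\sgn(\Op)\,(-1)^l\,e^{i(\varphi+\Omega t_n)}\,e^{-(2l+1)\nu_c/\Gamma}.
\]
The first equation of (\ref{uw}) shows that $w$ is also meromorphic.
The second shows that its poles are simple and lie at the same points.
By (\ref{Iuw}), the coefficients of the double poles of $I_{++}$, $I_{+z}$, $I_{zz}$, $I_{-z}$, and $I_{--}$ are $\Lambda$ times $-\xi^2$, $-\xi$, $-1$, $\xi^{-1}$, and $-\xi^{-2}$.
It follows from (\ref{quad}) that $h$ is meromorphic, with poles only at the $t_{nl}$, and that the coefficient of $(t-t_{nl})^{-4}$ is
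\begin{equation}
L_{nl}=C\,\f{(c_\iota\xi_{nl}-s_\iota)^4}{\xi_{nl}^2}=C\sum_{m=-2}^{2}(-1)^mW_m(\iota)\,\xi_{nl}^m,\qquad |C|=\f{6G\Lambda}{rc^4}. \label{L}
\end{equation}
The phase of $C$ contains the unknown rotation of the polarization basis.

By analytic continuation, the signal on an interval determines all the poles and their coefficients.
Since $\nu_c\ne0$, the modulus $|\xi_{nl}|$ is strictly monotonic in $l$, so $L_{nl}$ can vanish in at most one row $l$.
The real parts of the fourth-order poles therefore give $|\Op|$, and they give $t_0$ up to a multiple of $\pi/|\Op|$.
A shift of $t_0$ by such a multiple only changes $\varphi$.
At least one of the rows $l=0$ and $l=-1$ is present, so the least distance of these poles from the real axis is $1/\Gamma$.
Thus $\beta=2|\Op|/\Gamma$ is also determined.

The competing source must itself be a triaxial precession.
This is because a steady rotation or a symmetric body gives a signal without poles, and the flip (\ref{sep}) gives poles on one vertical line only.

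Let $0<\iota<\pi$.
As a function of $l$, (\ref{L}) is a sum of five exponentials with nonzero coefficients and the distinct bases $(-e^{-2\nu_c/\Gamma})^m$.
Such a representation is unique, and since $\nu_c>0$, the moduli of the bases identify $m$.
We thus obtain $\nu_c$ and each of the five terms separately.
At $l=0$, the ratio of the term $m=2$ to the term $m=1$ is $-\f14\cot(\iota/2)\,\xi_{n0}$.
Its modulus gives $\iota$, because $|\xi_{n0}|=e^{-\nu_c/\Gamma}$ is known.
Its dependence on $n$ gives $e^{i\pi\Omega/|\Op|}$, that is, $\Omega$ modulo $2|\Op|$.
But
\begin{equation}
\Omega-\nu_c=2\alpha\Op,\qquad 0<|2\alpha\Op|<|\Op|. \label{offset}
\end{equation}
This fixes $\Omega$, the sign of $\Op$, and $\alpha$.
The term $m=0$ gives $\Lambda/r$.
Equations (\ref{bi}) and (\ref{recover}) then determine all the stated quantities.

If $\iota=0$ or $\pi$, (\ref{L}) has the single term $m=2$ or $m=-2$.
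Its base $e^{\mp4\nu_c/\Gamma}$ distinguishes the two directions and gives $\nu_c$, and its modulus then gives $\Lambda/r$.
The dependence on $n$ now gives $\Omega$ only modulo $|\Op|$.
Condition (\ref{offset}) leaves exactly two possibilities, $(\Omega,\Op,\alpha)$ and
\[
(\Omega',\Op',\alpha')=(\Omega-\Op,\,-\Op,\,\tfrac12-\alpha).
\]
By (\ref{bi}) and (\ref{reflect}), the second one has $(b_0',b_1',b_2',b_3')=(b_2,b_3,b_0,b_1)$.
These numbers are positive, so it is a free motion by Sec.~\ref{sec:sol}.
It does give the same signal, since $\nu'_{2j}=\nu_{2,-j-1}$ and $\Op'a'_{2j}=\Op a_{2,-j-1}$.
Finally, $\Lambda'=\Lambda$ requires $J'=Jb_0/b_2=\chi J$, which leads to (\ref{twin}).
This completes the proof.

The two sources in (\ref{twin}) are related by the exchange $p^2\leftrightarrow\tau$ of wobble and triaxiality.
In one of them $\mathbf{J}$ circulates around the axis of the largest moment, and in the other around that of the smallest.
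The limit $\tau\to0$ is the familiar fact that a precessing symmetric body seen along $\mathbf{J}$ looks like a steadily rotating triaxial body.

\section{Conclusion}

We have obtained the complete quadrupole spectrum of a freely precessing rigid body, with no restriction on its shape or on the size of the perturbation.
The lines lie at $m\Omega+2j\Op$.
Apart from the angular factors and the cube of the frequency, their relative amplitudes depend only on the two numbers $p$ and $\tau$.
Table~\ref{tab} lists the lines of lowest order.
The symmetric body has $\tau=0$, steady rotation has $p=0$, and elliptic precession needs both to be nonzero.

The same formula can be read backward.
Three identified lines give the source parameters through (\ref{three}) and (\ref{recover}).
The full signal determines them uniquely, except for the pair (\ref{twin}) seen along the angular momentum.

These statements concern a rigid, torque-free body and an exactly known signal.
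We have not estimated the errors of the inversion in the presence of noise, and we have not included internal dissipation or a superfluid component.
Within the rigid model, (\ref{hp}) and (\ref{hc}) provide templates for strongly precessing stars without any integration of the equations of motion.

\begin{table}[t!]
\caption{The lines of lowest order. The amplitude of a line is $h_0\nu_{mj}^3a_{mj}$ times its angular factor, and the entries for $a_{mj}$ are exact.}
\label{tab}
\begin{tabular}{cccc}
\hline
~~$(m,j)$~~ & ~~angular frequency $\nu_{mj}$~~ & $a_{mj}$ & ~~leading order~~\\
\hline
$(2,-1)$ & $2\Omega-2\Op$ & $-2\tau/(1-\tau^2)$ & $\sigma$\\
$(1,0)$ & $\Omega$ & $2p/(1+p^2)$ & $\theta_0$\\
$(2,0)$ & $2\Omega$ & $2p^2/(1-p^4)$ & $\theta_0^2$\\
$(1,-1)$ & $\Omega-2\Op$ & $2p\tau/(1+p^2\tau^2)$ & $\theta_0\sigma$\\
$(0,1)$ & $2\Op$ & $2p^2\tau/(1-p^4\tau^2)$ & $\theta_0^2\sigma$\\
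$(1,1)$ & $\Omega+2\Op$ & $2p^3\tau/(1+p^6\tau^2)$ & $\theta_0^3\sigma$\\
$(2,-2)$ & $2\Omega-4\Op$ & ~~$-2p^2\tau^2/(1-p^4\tau^4)$~~ & $\theta_0^2\sigma^2$\\
\hline
\end{tabular}
\end{table}

\end{document}
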